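\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\CF{\mathcal{F}}
\def\CD{\mathcal{D}}
\def\bL{\mathbf{L}}
\def\one{\mathbf{1}}
\def\dual{^\vee}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\NS}{NS}

\title{Complete families of smooth polarized $K3$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space of $K3$-surfaces with an ample polarization is shown to contain
complete subvarieties of dimension~$6$ in every large degree and of
dimension~$7$ in almost all degrees. We also find a complete surface in
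degree~$56$ and complete curves in degree~$12$ and in every even degree
from~$52$ on.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Let $\CF_{2e}$ be the $19$-dimensional moduli space of complex $K3$-surfaces
with a primitive quasi-polarization of degree~$2e$, and let
$\CF^0_{2e}\subset\CF_{2e}$ be the open set where the polarization is ample.
Denote by $c(e)$ the largest dimension of a complete subvariety
of~$\CF^0_{2e}$. For the whole space $\CF_{2e}$ this dimension is~$17$
(van der Geer, Katsura~\cite{GK}); hence, $c(e)\le17$. Much less is known from
below. Borcherds, Katzarkov, Pantev, and Shepherd-Barron~\cite{BKPS} proved that
$c(1)=0$ and $c(14)\ge1$. Addressing a question of O.~Benoist, Debarre and
Macr\`\i~\cite{DM} showed that $c(e)\ge1$ for all $e\ge62$ and for $23$ smaller
values, the least one still being~$14$, and they suggested that complete curves
should exist for all $e\ge2$. The families in both papers are one-dimensional,
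and we are not aware of a published lower bound better than $c(e)\ge1$ in any
degree.

Our first two theorems produce complete families of higher dimension.

\begin{theorem}[see \S\ref{proof.large}]\label{th.large}
One has $c(e)\ge6$ for all $e\ge10^7$ and $c(e)\ge7$ for all even
$e\ge2\cdot10^7$. More generally, for each integer $d\ge2$, one has $c(e)\ge7$
for all sufficiently large multiples~$e$ of~$d$. In particular, $c(e)\ge7$ on a
set of integers of density one.
\end{theorem}

\begin{theorem}[see \S\ref{proof.surface}]\label{th.surface}
One has $c(e)\ge2$ whenever $e\equiv28\bmod32$.
\end{theorem}

The third one concerns the question of~\cite{DM} itself.

\begin{theorem}[see \S\ref{proof.curve}]\label{th.curve}
The space $\CF^0_{2e}$ contains a complete curve for all $e\ge26$ and for
$e=6$, $9$, $12$, $14$, $15$, $18$, $20$, $21$, $22$, $24$.
\end{theorem}

This settles $23$ of the $37$ cases left open in~\cite{DM} and lowers the
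smallest known degree from $28$ to~$12$. It falls short of a full answer: the
values
\[
e=2,3,4,5,7,8,10,11,13,16,17,19,23,25
\]
remain open. We do not know whether $c(e)$ can exceed~$7$, either.

Unlike~\cite{BKPS,DM}, we never check that a given class is ample on a given
family. We only make sure that it is not orthogonal to an algebraic
$(-2)$-class, and let the period map supply the polarized surfaces. The idea of
using period subdomains that miss the discriminant goes back to
Nikulin~\cite{Nikulin:discr}, who showed that, in some arbitrarily large
degrees, the discriminant is not the zero locus of an automorphic form. The
point of \S\ref{S.large} is to reach a \emph{prescribed} degree. In
\S\ref{S.Kummer} we refine the Kummer construction of~\cite{BKPS,DM}, whereas
the lowest degrees come, in \S\ref{S.four}, from the $K3$-surfaces that
Kond\=o~\cite{Kondo} attached to curves of genus~$4$.

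\section{The period space (see \cite{Huybrechts,Nikulin:forms})}\label{S.periods}

\subsection{Lattices}\label{s.lattices}
We denote by $U$ the hyperbolic plane and by $A_n$, $E_n$ the \emph{positive}
definite root lattices; $M(d)$ is the lattice $M$ with the form multiplied
by~$d$. The $K3$-lattice $\bL$ is the only even unimodular lattice of signature
$(3,19)$. A \emph{root} is a vector of square~$-2$. We need two facts about the
discriminant quadratic form $\discr M:=M\dual\!/M$ of a nondegenerate even
lattice~$M$.
\begin{itemize}
\item[(N1)]
If $\discr S\cong-\discr T$ and $S\oplus T$ has signature $(3,19)$, then $S$
and~$T$ embed into~$\bL$ as orthogonal complements of each other
\cite[\S1.6]{Nikulin:forms}.
\item[(N2)]
If $M$ and $M'$ have equal ranks, equal determinants, and isomorphic
discriminant forms, then $M\otimes\Z_p\cong M'\otimes\Z_p$ for all primes~$p$
\cite[\S1.9]{Nikulin:forms}. Consequently,
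$\discr M(d)\cong\discr M'(d)$ for all $d\ge1$.
\end{itemize}

\subsection{Admissible sublattices}\label{s.admissible}
Given a lattice $T$ of signature $(2,k)$, let
\[
\CD_T:=\bigl\{\omega\in\PP(T\otimes\C)\bigm|
 \omega^2=0,\ \omega\cdot\bar\omega>0\bigr\}.
\]
By Baily, Borel~\cite{BB}, the quotient of $\CD_T$ by a finite index subgroup of
$O(T)$ has a projective compactification whose boundary is a finite union of
points and curves; they correspond to isotropic lines and isotropic planes in
$T\otimes\Q$, respectively.

Fix a primitive vector $h\in\bL$, $h^2=2e>0$, and let $\Gamma_h\subset O(\bL)$
be its stabilizer. By the global Torelli theorem and the surjectivity of the
period map, $\CF_{2e}=\Gamma_h\backslash\CD_{h^\perp}$, and $\CF^0_{2e}$ is the
image of the set of periods that are not orthogonal to any root
$\delta\in h^\perp$ (see \cite[Chapter~6]{Huybrechts}).

Let $T\subset h^\perp$ be a primitive sublattice of signature $(2,k)$, and
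denote by $x\mapsto x_T$ the orthogonal projection $\bL\to T\otimes\Q$. We call
$T$ \emph{admissible} if
\begin{equation}\label{eq.admissible}
\delta_T\ne0\quad\text{and}\quad\delta_T^2\ge0\qquad
\text{for each root $\delta\in h^\perp$}.
\end{equation}

\begin{lemma}\label{lem.admissible}
If $T$ is admissible, then $c(e)\ge k-2$. If, in addition, $k=2$ and
$T\otimes\Q$ has no isotropic planes, then $c(e)\ge1$.
\end{lemma}

\begin{proof}
If $\omega\in\CD_T$ is orthogonal to $\delta$, then $\delta_T$ lies in the
negative definite space $\omega^\perp\subset T\otimes\R$. Hence,
by~\eqref{eq.admissible}, no point of $\CD_T$ is orthogonal to a root
of~$h^\perp$.

Let $\Gamma\subset O(T)$ be the finite index subgroup acting trivially on
$\discr T$. Extended by the identity on $T^\perp\ni h$, it becomes a subgroup
of~$\Gamma_h$. We obtain a holomorphic map
$\Gamma\backslash\CD_T\to\CF^0_{2e}$ with countable fibres. In the Baily--Borel
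compactification of the source, the intersection of two general hyperplane
sections misses the boundary; if there are no isotropic planes, one section
suffices. The image of this intersection is a compact analytic subset of
$\CF^0_{2e}$ of the same dimension, and it is algebraic by Chow's theorem.
\end{proof}

\section{Large degrees}\label{S.large}

\subsection{The lattices $S$ and $T$}\label{s.ST}
Consider the two pairs
\begin{align}
S&:=U\oplus(E_8\oplus A_2)(-2),&
T&:=\bigl(U^2\oplus E_6(-1)\bigr)(2),\label{eq.six}\\
S&:=\bigl(U\oplus(E_8\oplus A_1)(-1)\bigr)(d),&
T&:=\bigl(U^2\oplus E_7(-1)\bigr)(d),\label{eq.seven}
\end{align}
where $d\ge2$. The lattices $U^2\oplus E_6(-1)$ and $E_8\oplus A_2$ both have
rank~$10$, determinant~$3$, and discriminant form $\bigl[\frac23\bigr]$.
Likewise, $U^2\oplus E_7(-1)$ and $U(-1)\oplus E_8\oplus A_1$ both have
rank~$11$, determinant~$-2$, and discriminant form $\bigl[\frac12\bigr]$.
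By~(N2), in either case $\discr S\cong-\discr T$. By~(N1), we can regard $S$
and~$T$ as orthogonal complements of each other in~$\bL$. The signature of~$T$
is $(2,8)$ in~\eqref{eq.six} and $(2,9)$ in~\eqref{eq.seven}. Being a proper
multiple of an even lattice, $T$ has no roots.

We claim that $T$ is admissible for any primitive $h\in S$, $h^2>0$, such that
\begin{equation}\label{eq.long}
s^2<-2\qquad\text{for each nonzero $s\in S\dual$ orthogonal to~$h$}.
\end{equation}
Indeed, a root $\delta\in h^\perp$ splits as $s+\delta_T$, where $s\in S\dual$
and $s\cdot h=0$. Since $T$ is root free, $s\ne0$, and then
$\delta_T^2=-2-s^2>0$.

\subsection{The polarization}\label{s.h}
Vectors satisfying~\eqref{eq.long} can be found in any sufficiently large
degree by counting points over a finite field.

\begin{lemma}\label{lem.h}
Let $W$ be an even positive definite lattice of rank $r\ge6$, and assume that
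the set $\Sigma:=\{w\in W\dual\mid 0<w^2\le\mu\}$ has $2a>0$ elements. Let $p>a$
be a prime not dividing $2\det W$. Then, for each integer $n>\mu p^2\!/2$, the
lattice $M:=U\oplus W(-1)$ has a primitive vector~$h$ such that $h^2=2n$ and
$x^2<-\mu$ for each nonzero $x\in M\dual$ orthogonal to~$h$.
\end{lemma}

\begin{proof}
Write $\langle\cdot,\cdot\rangle$ for the positive definite form on~$W$. The
quadratic form $Q(y):=\frac12\langle y,y\rangle\bmod p$ on $W/pW$ is
nondegenerate. Let $Y\subset W/pW$ be a subspace of codimension $\le1$ and
$\psi$ a nontrivial additive character of~$\F_p$. The number of solutions
$y\in Y$ of $Q(y)=-n$ equals
\[
\frac1p\sum_{t\in\F_p}\psi(tn)\sum_{y\in Y}\psi\bigl(tQ(y)\bigr).
\]
For $t\ne0$, the inner Gauss sum has absolute value
$p^{(\dim Y+\dim\operatorname{rad}Y)/2}\le p^{r/2}$. Thus, the number of
solutions differs from $p^{\dim Y-1}$ by less than $p^{r/2}$.

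No vector $w\in\Sigma$ lies in $pW\dual$, as otherwise $\Sigma$ would contain
$2p>2a$ multiples of~$w/p$. Hence, each pair $\pm w\in\Sigma$ defines a
hyperplane in $W/pW$. The number of solutions of $Q(y)=-n$ outside these $a$
hyperplanes is greater than
\[
p^{r-1}-p^{r/2}-a\bigl(p^{r-2}+p^{r/2}\bigr)\ge p^{r-2}-p^{r/2+1}\ge0.
\]
Therefore, there are $y\in W$ and $m\in\Z$ such that
\[
n+\tfrac12\langle y,y\rangle=pm,\qquad
\langle y,w\rangle\not\equiv0\bmod p\quad\text{for all $w\in\Sigma$}.
\]
Let $u,v$ be the standard basis of~$U$ and put $h:=pu+mv+y$. Then $h^2=2n$, and
$h$ is primitive since $y\notin pW$.

Now, let $x=\alpha u+\beta v+w\in M\dual$ be a nonzero vector orthogonal to~$h$.
If $\alpha=0$, then $\langle y,w\rangle=\beta p$. It follows that $w\ne0$ and
$w\notin\Sigma$, so that $x^2=-\langle w,w\rangle<-\mu$. If $\alpha\ne0$, the
vector $x-(\alpha/p)h$ lies in the negative semidefinite space~$v^\perp$. Its
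square is $x^2+2n\alpha^2\!/p^2$; hence, $x^2\le-2n/p^2<-\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.large}}\label{proof.large}
In the case~\eqref{eq.six}, apply Lemma~\ref{lem.h} with
$W=(E_8\oplus A_2)(2)$, $\mu=2$, and $n=e$. The set~$\Sigma$ is in bijection
with the set of nonzero vectors of square $\le4$ in $E_8\oplus A_2\dual$. The
lattice $E_8$ has $240$ vectors of square~$2$ and $2160$ of square~$4$. The
nonzero squares $\le4$ in $A_2\dual$ are $\frac23$, $2$, $\frac83$, each taken
six times. Thus,
\[
2a=18+240\cdot13+2160=5298,
\]
and we can take $p=2657$. We obtain a vector~$h$ as in~\eqref{eq.long} for each
$e>p^2$, where $p^2<10^7$, and Lemma~\ref{lem.admissible} gives $c(e)\ge6$.

In the case~\eqref{eq.seven}, take $W=E_8\oplus A_1$ and $\mu=2d$, so that
$S=M(d)$ and $S\dual\cong M\dual(1/d)$. Regarded as a vector of~$S$, the
vector~$h$ given by Lemma~\ref{lem.h} has square $2dn$ and
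satisfies~\eqref{eq.long}. Hence, $c(dn)\ge7$ for all large~$n$. If $d=2$, we
have
\[
2a=4+240\cdot5+2160=3364
\]
and can take $p=1693$; this covers all even $e>4p^2$, where $4p^2<2\cdot10^7$.
Finally, the integers having a prime factor $\ell\le x$ have density
$1-\prod_{\ell\le x}(1-1/\ell)$, which tends to~$1$ as $x\to\infty$.
\qed

\section{The Kummer construction}\label{S.Kummer}

\subsection{The Reed--Muller code}\label{s.code}
Let $V:=\F_2^4$. A \emph{codeword} is a polynomial function
$\varphi\colon V\to\F_2$ of degree $\le2$; its \emph{weight} is the size of its
support. There are $2^{11}$ codewords. The \emph{polar form}
$\varphi(v+w)+\varphi(v)+\varphi(w)+\varphi(0)$ of a codeword is an alternating
bilinear form on~$V$, and the weights are as follows (see
\cite[Chapters 13 and~15]{MS}):
\begin{itemize}
\item
$0$, $8$, or $16$ if the polar form is zero;
\item
$4$, $8$, or $12$ if it has rank~$2$; the codewords of weight~$4$ are precisely
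the characteristic functions of affine planes;
\item
$6$ or $10$ if it has rank~$4$; both weights occur for each form of rank~$4$.
\end{itemize}

Let $H:=\bigwedge^2\Z^4\cong U^3$ and $q(x):=\frac12x^2$. Identify $H/2H$ with
the space of alternating forms on~$V$. Since $q$ is the Pfaffian, $q(x)$ is odd
if and only if $x\bmod2$ has rank~$4$. Equip $\Z^V$ with the standard Euclidean
product, and let $\one:=(1,\ldots,1)$. We use the following form of Nikulin's
description~\cite{Nikulin:Kummer} of the cohomology of a Kummer surface:
\begin{gather*}
\bL=\bigl\{(x,b)\in H\oplus\Z^V\bigm|
 \text{$b\bmod2$ is a codeword with polar form $x\bmod2$}\bigr\},\\
(x,b)\cdot(x',b')=\tfrac12(x\cdot x'-b\cdot b').
\end{gather*}
To see that this is indeed the $K3$-lattice, note that $|b|^2$ is congruent
modulo~$4$ to the weight of $b\bmod2$, so that $(x,b)^2=q(x)-\frac12|b|^2$ is
even. The index in $H\oplus\Z^V$ is $2^5\cdot2^6$, which makes the lattice
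unimodular, and the signature is $(3,19)$.

A vector $\delta=(x,b)\in\bL$ is a root if and only if
\begin{equation}\label{eq.root}
|b|^2=2q(x)+4.
\end{equation}
Any nonzero $b\in\Z^V$ reducing to a codeword has $|b|^2\ge4$. A root cannot
have $b=0$, as then $x\in2H$ and $4\mid q(x)$. Thus, each root $(x,b)$ has the
following properties:
\begin{itemize}
\item[(R1)]
$q(x)\ge0$;
\item[(R2)]
if $q(x)=0$, then $b$ is either $\pm2$ at one point or $\pm1$ at the points of
an affine plane, and $b$ vanishes elsewhere;
\item[(R3)]
if $x=0$, then $b$ is of the first kind in~(R2).
\end{itemize}

\subsection{Proof of Theorem~\ref{th.surface}}\label{proof.surface}
Write $e=32t-4$, $t\ge1$, and pick $\theta\in H$ with $q(\theta)=t$. The vector
$h:=(8\theta,\one)\in\bL$ is primitive and $h^2=2e$. Let $T$ be the orthogonal
complement of~$h$ in $\bL\cap(H\oplus\Z\one)$; it has signature $(2,4)$. By
Lemma~\ref{lem.admissible}, it suffices to show that $T$ is admissible.

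If $\delta=(x,b)$ is a root orthogonal to~$h$, then
$\sigma:=b\cdot\one=8\,\theta\cdot x$ is divisible by~$8$. Write
$\sigma=16m+\sigma'$ with $\sigma'\in\{0,8\}$, and put $b':=b-m\one$. Then
\[
\delta_T=\Bigl(x,\frac{\sigma}{16}\one\Bigr),\qquad
2\delta_T^2+4=|b|^2-\frac{\sigma^2}{16}=|b'|^2-\frac{(\sigma')^2}{16}.
\]
If $\sigma'=8$, then $|b'|^2\ge b'\cdot\one=8$ and $\delta_T^2\ge0$. Assume that
$\sigma'=0$. We have $b'\ne0$, as otherwise $x\in2H$ and
$\delta^2=q(x)-8m^2\equiv0\bmod4$. Since $b'$ reduces to a codeword,
$|b'|^2\ge4$ and, again, $\delta_T^2\ge0$. Finally, $\delta_T=0$ would mean that
$x=0$ and $\sigma=0$, contradicting~(R3).
\qed

\subsection{Sums of positive vectors}\label{s.sums}
A sum of $N$ ample classes on an abelian surface has degree at least~$N$ on each
curve. The next lemma exploits this fact in lattice terms. The estimate at the
end of its proof follows \cite[\S2]{DM} and Garbagnati, Sarti~\cite{GS}.

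\begin{lemma}\label{lem.sums}
Let $P\subset H\otimes\Q$ be a positive line or an anisotropic plane of
signature $(1,1)$. Let $y=y_1+\ldots+y_N$, where the vectors $y_i\in P\cap H$
lie in the same component of the positive cone of $P\otimes\R$. Let
$h=(y,n)\in\bL$ be a primitive vector, $h^2=2e$, and assume that
\begin{enumerate}
\item\label{i.planes}
$0<2n_v<N$ for all $v\in V$, and $\sum_{v\in\Pi}n_v<N$ for each affine plane
$\Pi\subset V$;
\item\label{i.large}
$2q(y)>3|n|^2$.
\end{enumerate}
Then $c(e)\ge1$.
\end{lemma}

\begin{proof}
The lattice $T:=\bL\cap(P^\perp\oplus0)$ has signature $(2,3)$ or $(2,2)$. In
the latter case it has no isotropic planes: otherwise $P^\perp\cong U^2\otimes\Q$
and, by Witt's theorem, $P\cong U\otimes\Q$ would be isotropic. By
Lemma~\ref{lem.admissible}, it remains to show that $T$ is admissible.

Assume that a root $\delta=(x,b)\in h^\perp$ violates~\eqref{eq.admissible}.
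Write $x=s+x'$ with $s\in P$ and $x'\in P^\perp$, so that $\delta_T=(x',0)$.
Either $x'=0$ or $q(x')<0$; hence, by~(R1),
\begin{equation}\label{eq.s}
q(s)\ge q(x)\ge0.
\end{equation}
If $s=0$, this forces $x=0$, and (R3) gives $b\cdot n\ne0$, contradicting
$\delta\cdot h=0$. Thus, $s\ne0$ and, changing the sign of~$\delta$ if
necessary, we can assume that $s$ lies in the closure of the component
containing the~$y_i$. Each $s\cdot y_i=x\cdot y_i$ is then a positive integer,
and
\[
b\cdot n=x\cdot y=s\cdot y\ge N.
\]
In view of (R2) and~\eqref{i.planes}, we have $q(x)\ge1$. The Hodge index
inequality in~$P$, the Cauchy--Schwarz inequality, and~\eqref{eq.root} yield
\[
4q(x)q(y)\le(s\cdot y)^2=(b\cdot n)^2
 \le\bigl(2q(x)+4\bigr)|n|^2\le6q(x)|n|^2,
\]
which contradicts~\eqref{i.large}.
\end{proof}

\subsection{The degrees}\label{s.degrees}

\begin{proposition}\label{prop.Kummer}
One has $c(e)\ge1$ for all even $e\ge18$, for all $e\ge47$, and for
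$e=14$, $27$, $29$, $31$, $35$, $37$, $41$, $43$.
\end{proposition}

\begin{proof}
Let $u_1,v_1,u_2,v_2$ be the standard basis of $U^2\subset H$. Given positive
integers $i,j$ such that $i^2-4j$ is positive and not a square, put
\[
y':=u_1+v_1,\qquad y'':=iv_1+u_2+jv_2.
\]
Then $q(y')=1$, $y'\cdot y''=i$, and $q(y'')=j$. These vectors span an
anisotropic plane of signature $(1,1)$ and lie in the same component of its
positive cone. We apply Lemma~\ref{lem.sums}, with $P$ this plane or the line
$\Q y'$, to the vectors $h=(y,n)$ in Table~\ref{tab.h}, where the exponents
count the coordinates of~$n$ equal to $1$ and~$2$. The degree is
$2e=q(y)-\frac12|n|^2$.

\begin{table}[ht]
\caption{The polarizations $h=(y,n)$}\label{tab.h}
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{c|ccccc}
\#&$n$&$y$&$N$&restrictions&$e$\\
\hline
1&$(1^{16})$&$6y'$&$6$&&$14$\\
2&$(1^{16})$&$4y'+2y''$&$6$&&$4+4i+2j$\\
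3&$(1^{10},2^6)$&$7y'+y''$&$8$&$i\equiv j\bmod2$&$16+\frac12(7i+j)$\\
4&$(1^6,2^{10})$&$9y'$&$9$&&$29$\\
5&$(1^6,2^{10})$&$8y'+y''$&$9$&$(i,j)=(4,1)$&$37$
\end{tabular}
\end{table}

In rows 1 and~2 we have $y\in2H$, so that $h\in\bL$. In the other rows $q(y)$ is
odd, and we place the coordinates~$1$ on the support of a codeword of weight
$10$ or~$6$ with polar form $y\bmod2$. In all cases $h$ is primitive, as $n$ has
a coordinate~$1$. Condition~\eqref{i.large} reads $q(y)>24$, $51$, or~$69$ for
the three shapes of~$n$, whereas $q(y)\ge36$, $71$, or~$81$, respectively.
Condition~\eqref{i.planes} needs an argument in row~3 only. There, the six
coordinates~$2$ form the support of a codeword. This support contains no affine
plane, as there are no codewords of weight~$2$. Hence, the sum over any plane is
at most~$7$.

In row~2, take $j=1$, $i\ge3$ or $j=2$, $i\ge4$. Then $i^2-4j$ is not a square,
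and we obtain $e=18$ and all even $e\ge22$. In row~3, the pairs
\[
(i,j)=(3,1),\ (4,2),\ (5,3),\ (7,1),\ (7,5),\ (8,6)
\]
have $i^2-4j=5,8,13,45,29,40$ and give $e=27,31,35,41,43,47$. If $i\ge9$ and
$1\le j\le13$ are both odd, then $i^2-4j$ is positive and congruent to
$5\bmod8$; these pairs give all $e\ge48$.

There remains $e=20$. Let $\theta:=u_1+2v_1$, so that $q(\theta)=2$, and
$h:=(6\theta,2\cdot\one)$. We have $h^2=40$, and $h$ is primitive since
$(3\theta,\one)\notin\bL$. We claim that the lattice
$T:=\bL\cap(\theta^\perp\oplus0)$, of signature $(2,3)$, is admissible. Assume
that a root $(x,b)\in h^\perp$ violates~\eqref{eq.admissible}. Exactly as in the
proof of Lemma~\ref{lem.sums}, the projection $s$ of~$x$ to $\Q\theta$ is
nonzero and satisfies~\eqref{eq.s}. Hence,
$\sigma:=b\cdot\one=3\,\theta\cdot x$ is nonzero and
\[
72q(x)\le72q(s)=\sigma^2\le16|b|^2=32q(x)+64,
\]
so that $q(x)\le1$. If $q(x)=1$, then $|\sigma|\le|b|^2=6$, contradicting
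$\sigma^2\ge72$. If $q(x)=0$, then $\sigma=\pm2$ or~$\pm4$ by~(R2),
contradicting $3\mid\sigma$. Now, Lemma~\ref{lem.admissible} applies.
\end{proof}

\section{Curves of genus four}\label{S.four}

\subsection{The family}\label{s.family}
The Satake compactification of the $9$-dimensional moduli space
$\mathcal{M}_4$ is projective, and both its boundary and the hyperelliptic locus
have dimension~$7$ (see \cite[Chapter~2]{HM}). A general complete intersection
curve misses them. After a finite base change, we obtain a non-isotrivial family
$C\to B$ of smooth nonhyperelliptic curves of genus~$4$ over a smooth connected
projective curve. Each curve $C_b$ carries a pencil of degree~$3$, and these
pencils are parametrized by a scheme proper over~$B$. After another base change,
we can assume that a pencil is selected on each fibre by a line bundle on~$C$.

The canonical model of $C_b$ is cut out by a cubic on a quadric in~$\PP^3$. This
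quadric is either smooth or a cone whose vertex is not on~$C_b$, and the
divisors of the selected pencil span the lines of one of its rulings. Let $Q_b$
be the surface of pairs consisting of such a line and a point on it; it is the
quadric itself or the minimal resolution of the cone. These surfaces form a
smooth projective family $Q\to B$, a $\PP^1$-bundle over a $\PP^1$-bundle, and
$C\subset Q$ is a divisor.

Let $f\in H^2(Q_b;\Z)$ be the class of a line of the ruling and $f+g$ the
pull-back of the class of a plane. Then
\[
H^2(Q_b;\Z)=\Z f+\Z g,\qquad f^2=g^2=0,\quad f\cdot g=1.
\]
The bundle $\mathcal{O}_Q(C)$ differs from the cube of the relative hyperplane
bundle by a line bundle on~$B$, which we can make a cube by one more base
change. Thus, there is a cyclic triple covering $\pi\colon X\to Q$ branched
along~$C$. The family $X\to B$ is smooth. Its fibres are the minimal resolutions
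of intersections of a quadric and a cubic in~$\PP^4$ with at worst nodes; they
are the $K3$-surfaces of~\cite{Kondo}. We need two properties of these surfaces.
\begin{itemize}
\item[(K1)]
The class $\pi^*f\in H^2(X_b;\Z)$ is primitive.
\item[(K2)]
No root in $\NS(X_b)$ is orthogonal to both $\pi^*f$ and $\pi^*g$.
\end{itemize}
Indeed, the preimage of a general line of the ruling is a smooth elliptic curve,
and the class of such a curve on a $K3$-surface is primitive (see
\cite[Chapter~2]{Huybrechts}). As for~(K2), by the Riemann--Roch theorem such a
root would be effective up to sign, with all components orthogonal to the nef
class $\pi^*(f+g)$. There are no such curves if the quadric is smooth. If it is
a cone, the only ones are the three disjoint $(-2)$-curves over the exceptional
curve of~$Q_b$. Up to sign, the root would be the class of one of them, but each
has intersection index~$1$ with~$\pi^*f$.

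\subsection{The polarization}\label{s.skew}
The obvious class $\pi^*(f+g)$ is orthogonal to a root whenever the quadric is a
cone. Therefore, we fix an integer $a\ge2$ and use the asymmetric class
\[
h:=\pi^*(f+ag),\qquad h^2=6a.
\]
It is not nef over a cone, but this does not matter for the period map.

\begin{lemma}\label{lem.skew}
For each $b\in B$, the class $h$ is primitive and not orthogonal to any root in
$\NS(X_b)$.
\end{lemma}

\begin{proof}
Since $h\cdot\pi^*g=3$, the only prime that could divide $h$ is~$3$. In that
case $18\mid h^2$, so that $3\mid a$ and $\pi^*f=h-a\pi^*g$ is divisible by~$3$,
contradicting~(K1).

Let $\delta\in\NS(X_b)$ be a root orthogonal to~$h$. Then $\pi_*\delta$ is
orthogonal to $f+ag$, i.e., $\pi_*\delta=m(f-ag)$ for some $m\in\Z$, and $m\ne0$
by~(K2). Denote by $\rho$ the action on $H^2(X_b;\Z)$ of a generator of the deck
group. We have $\pi^*\pi_*\delta=\delta+\rho\delta+\rho^2\delta$; multiplying
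by~$\delta$, we find that $-2am^2=-2+2\,\delta\cdot\rho\delta$. Hence,
\[
(\delta-\rho\delta)^2=2am^2-6.
\]
The class $\delta-\rho\delta\in\NS(X_b)$ is orthogonal to $\pi^*f$ and $\pi^*g$.
By the Hodge index theorem, it either vanishes or has negative square. It
follows that $m=\pm1$ and $a=2$ or~$3$. If $a=2$, then $\delta-\rho\delta$ is a
root, contradicting~(K2). If $a=3$, then $\delta=\rho\delta$ and
$3\delta=\pm\pi^*(f-3g)$, contradicting~(K1).
\end{proof}

\subsection{Proof of Theorem~\ref{th.curve}}\label{proof.curve}
The class $h$ is the restriction of a global class on~$X$. Therefore, the
periods of the pairs $(X_b,h)$ define a holomorphic map $B\to\CF_{6a}$, and its
image lies in $\CF^0_{6a}$ by Lemma~\ref{lem.skew}. If this map were constant,
the global Torelli theorem would make all surfaces $X_b$ isomorphic to a single
$K3$-surface. Each curve $C_b$ is the fixed locus of an automorphism of~$X_b$,
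and a $K3$-surface has at most countably many automorphisms. Thus, the curves
$C_b$ would fall into countably many isomorphism classes, contrary to the choice
of the family.

We conclude that $c(e)\ge1$ for all $e\ge6$ divisible by~$3$. The only values
listed in the theorem and not covered by Proposition~\ref{prop.Kummer} are
$e=6$, $9$, $12$, $15$, $21$, $33$, $39$, $45$, and all of them are of this
form.
\qed

\end{document}
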